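# Negative-Temperature Relaxation of Spin Domains with Arbitrary Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the state reached by $N$ spins, each initially up or down, that relax through one bosonic reservoir with arbitrary couplings $g_i$. We prove that the polarization of spin $i$ is multiplied by $\cos(g_i\Theta)$, for one explicit angle $\Theta$, with error $O(\ln^5N/\sqrt N)$. At zero temperature the state then stays frozen for a time exponential in $N$. For two domains in an unstable antiparallel configuration, the same law gives the true steady state. Negative temperatures therefore need no size imbalance. Two equal domains with slightly different couplings leave the initially unexcited one 72% excited. A domain can even invert a larger one, up to the sharp size ratio $1.158\ldots$.

*Introduction.*—Hybrid quantum systems combine elements such as spin ensembles and resonators, and the environment these elements share can produce behavior that none shows alone. Superradiance is the best known example [1]. Hama, Munro and Nemoto found another [2]. When an excited spin domain and a much smaller unexcited one couple equally to a reservoir, the small domain relaxes to a population above 50%, that is, to a negative temperature. Conservation of the total spin has since been used to obtain exact steady states [3,4]. The effect has been applied to energy migration [5] and to quantum batteries [6], where a coherently prepared charger eases the need for a large size imbalance [7].

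Unequal couplings destroy this conservation law. Stegmann, König and Sothmann simulated two asymmetrically coupled spins [8]. Closest to the present work is the theory of multilevel atoms by Piñeiro Orioli, Thompson and Rey [9]. They showed that in mean field several Bloch vectors rotate through a common angle, which descends a "superradiance potential", and they tested this numerically. That picture is theirs, and our angle $\Theta$ is the first minimum of such a potential.

Mean-field theory does not settle the quantum problem, for two reasons. The antiparallel state is a mean-field fixed point, and it decays only after a delay over which the usual rigorous error bounds [10] become void. Also, a stable mean-field end point need not be a steady state. The exact treatments of the burst that we know, such as Refs. [11,12], rely on a single Dicke ladder.

In this letter we overcome both difficulties without assuming any permutation symmetry. We then find how large a domain can be inverted.

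*Modelling.*—We use the master equation of Ref. [2] in the rotating frame, with an individual coupling for each spin:

$$\dot\rho=\gamma(\bar n+1)\mathcal L(L)+\gamma\bar n\,\mathcal L(L^\dagger),\qquad L=\sum_{i=1}^N g_i\sigma_i^-. \tag{1}$$

Here $0\le g_i\le1$, $\mathcal L(A)=2A\rho A^\dagger-A^\dagger A\rho-\rho A^\dagger A$, and $\bar n$ is the reservoir occupation at temperature $T$. Initially $\sigma_i^z=s_i=\pm1$. Each single-spin state remains diagonal, so its temperature is negative exactly when $\langle\sigma_i^z\rangle>0$. We write

$$\tau=N\gamma t,\qquad \ell=\ln N,\qquad \eta=\ell^5/\sqrt N,\qquad K=[L^\dagger,L]=\sum_i g_i^2\sigma_i^z .$$

The relaxation is governed by

$$F(\theta)=\frac1N\sum_i s_ig_i\sin(g_i\theta). \tag{2}$$

We fix $0<\kappa<1$ and assume one of two nondegeneracy conditions.

- **(U)** $F$ has a zero $\Theta\in(0,1/\kappa]$, and $F(\theta)\ge\kappa\min(\theta,\Theta-\theta)$ on $[0,\Theta]$.
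- **(S)** $F'(0)\le-\kappa$. We then set $\Theta=0$.

Condition (U) says that the initial state is unstable and that the first positive zero of $F$ is simple. In both cases $F'(\Theta)\le-\kappa$. Since $|F''|\le1$, (U) also gives $\Theta\ge2\kappa$.

The *double domain system* has $N_1$ up spins with coupling $g_1$ and $N_2$ down spins with coupling $g_2$. These form collective spins of size $j_a=N_a/2$, with polarizations $P_a=\langle J_a^z\rangle/j_a$. We fix $r=g_2/g_1>0$ and let $N_2/N_1\to\nu>0$. Reference [2] is the case $r=1$.

Throughout, $N$ is large. Constants depend only on $\kappa$ and $\bar n$, and for two domains on $\nu$ and the two couplings.

*Collective Spin Relaxations.*—Our main result is the following.

**Theorem.** Assume (U) or (S).

(a) At any fixed temperature, for every spin and for $\ell^2\le\tau\le N/\ell^4$,

$$\big|\langle\sigma_i^z\rangle-s_i\cos(g_i\Theta)\big|\le C\big(\eta+\sqrt{\gamma t}\,\big). \tag{3}$$

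(b) At $T=0$, $\|\rho(\tau)-\rho(\ell^2)\|_1\le CN^{-4}$ for $\ell^2\le\tau\le e^{cN}$. The error in Eq. (3) is then at most $C\eta$ throughout this interval.

(c) At $T=0$, statement (b) holds for all $\tau\ge\ell^2$, including the steady state, in each of two cases:

- (i) $g_{\min}^2(N-n_*)-g_{\max}^2n_*\ge\kappa N$, where $n_*=\sum_i(1+s_i\cos g_i\Theta)/2$ is the predicted number of excitations;
- (ii) the double domain system with $\nu r^2<1$.

Let us apply this to two domains at $T=0$, taking $t\to\infty$ before $N\to\infty$. For $\nu r^2<1$ the steady state has

$$P_1=\cos x,\qquad P_2=-\cos rx,\qquad \sin x=\nu r\sin rx, \tag{4}$$

where $x=g_1\Theta$ is the smallest positive root.

Condition (U) holds in this whole region. For $r<1$, the ratio $\sin x/\sin rx$ falls from $1/r$ to $0$ on $(0,\pi)$ with negative derivative, so there is one simple root there. For $r\ge1$, a root exists because $\nu r<1$. A double root would give $1=\nu^2r^2\sin^2rx+\nu^2r^4\cos^2rx<1$, which is impossible.

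We begin with the balanced system, $\nu=1$. Equal couplings never invert the second domain when $N_2\ge N_1$. Indeed, the steady state is then a mixture of total-spin states $|J,-J\rangle$, and in each of them

$$\langle J_2^z\rangle=-\frac{J(J+1)+j_2(j_2+1)-j_1(j_1+1)}{2(J+1)}\le0 .$$

For $r<1$, however, Eq. (4) reads $x\sin x=rx\sin rx$. On $(0,\pi)$ the function $y\sin y$ has a single maximum, at the root $y_0=2.0288\ldots$ of $\tan y=-y$. Hence $rx<y_0<x$, and

$$\lim_{r\to1^-}P_2=-\cos y_0=0.442\ldots \tag{5}$$

An arbitrarily small fixed asymmetry thus gives large balanced domains an excited population of 72%. The opposite asymmetry, $r>1$, satisfies (S) and freezes the initial state.

Next consider unbalanced domains. For $r=1$ and $\nu<1$ we get $x=\pi$, so the second domain is fully inverted for every such size ratio. This survives weak disorder. If all couplings lie in $[1-\delta,1]$ with $\delta$ small, then $\Theta=\pi+O(\delta)$, case (c)(i) applies, and the inversion remains $1-O(\delta^2)$. Imbalance alone is not sufficient, though. For $r=2$ and $\nu<1/4$ we again have $x=\pi$, and the second domain returns to its ground state.

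For $r<1$, the monotonicity used above shows that $rx>\pi/2$ exactly when

$$r>\tfrac12\quad\text{and}\quad \nu<\frac1r\sin\frac{\pi}{2r}. \tag{6}$$

Appendix F shows that the steady state is not inverted when $\nu r>1$. That covers the remaining cases with $r<1$, and all cases with $r\ge1$ and $\nu>1$. Maximizing Eq. (6) over $r$ therefore gives a sharp threshold.

**Corollary.** Some fixed coupling ratio gives a steady state with $\lim P_2>0$ if and only if

$$\nu<\frac2\pi\,y_0\sin y_0=1.158\ldots$$

The ratio $r=\pi/2y_0=0.774\ldots$ works for every such $\nu$.

Let us now explain the mechanism, which is also the first step of the proof. Define

$$X_{1,2}=\frac1N\sum_ig_i\sigma_i^{x,y},\qquad \hat k=\frac KN,\qquad \delta_1A=\frac{iN}2[X_2,A],\qquad \delta_2A=-\frac{iN}2[X_1,A].$$

The maps $\delta_a$ rotate spin $i$ at rate $g_i$, and $\delta_aX_b=\delta_{ab}\hat k$. Substituting $L=N(X_1-iX_2)/2$ into Eq. (1) gives the Heisenberg generator in the time $\tau$:

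$$\mathcal GA=\sum_{a=1,2}\Big(\tfrac12\{X_a,\delta_aA\}+\frac{2\bar n+1}{N}\,\delta_a^2A\Big). \tag{7}$$

As a mathematical device, we unravel Eq. (1) by heterodyne detection [13], with measured operators $L/\sqrt N$ and $iL/\sqrt N$. From here on $\langle\cdot\rangle$ refers to the conditional state $\rho_c$. Its average over records is $\mathbb E\rho_c=\rho$. The standard filtering equations are

$$d\langle A\rangle=\langle\mathcal GA\rangle d\tau+\sum_a\Big[\sqrt N\,\mathrm{Cov}(X_a,A)+\frac{\langle\delta_aA\rangle}{\sqrt N}\Big]dW_a,\qquad d\zeta_a=\langle X_a\rangle d\tau+\frac{dW_a}{\sqrt N}. \tag{8}$$

Here $\zeta_a$ is the record, the $W_a$ are independent Wiener processes, and $\mathrm{Cov}(X,A)=\frac12\langle\{X,A\}\rangle-\langle X\rangle\langle A\rangle$.

We let the record drive a moving frame, $dA_\tau=-\sum_a\delta_aA_\tau\,d\zeta_a$, in the Stratonovich sense. This frame is a product of single-spin rotations.

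**Lemma 1.** For all $N$, all couplings and all observables, the drift of $\langle A_\tau\rangle$ is

$$\frac{4\bar n+1}{2N}\sum_a\langle\delta_a^2A_\tau\rangle. \tag{9}$$

*Proof.* For each $a$, Itô's rule gives three contributions. The state contributes the corresponding term of Eq. (7). The frame contributes $-\langle X_a\rangle\langle\delta_aA_\tau\rangle+\langle\delta_a^2A_\tau\rangle/2N$. Their cross variation is $-\mathrm{Cov}(X_a,\delta_aA_\tau)-\langle\delta_a^2A_\tau\rangle/N$. All terms containing $X_a$ cancel, and the rest sum to Eq. (9). ∎

The frame carries the projector $(1-s_i\sigma_i^z)/2$ into $q_i=(1-\mathbf n_i\cdot\boldsymbol\sigma_i)/2$, where $\mathbf n_i$ is a classical unit vector. Since $\|\sum_a\delta_a^2q_i\|\le g_i^2$, Lemma 1 gives

$$\mathbb E\langle q_i\rangle\le(2\bar n+\tfrac12)\,g_i^2\,\gamma t. \tag{10}$$

Each spin therefore leaves its classical direction only at the single-spin rate, even while the collective dynamics is exponentially unstable. Counting such defects is Pickl's method [14], which Kolokoltsov extended to measured systems [15]. The cancellation in Lemma 1 removes the exponential growth from the resulting bounds. The Appendix follows the vectors $\mathbf n_i$ through the burst and controls what happens afterwards.

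*Discussion and Conclusion.*—We have derived the outcome of collective relaxation for arbitrary couplings directly from the quantum master equation. A negative temperature appears in an initially unexcited spin when the common pulse turns it past the equator. This depends on the couplings as well as on the domain sizes. Two spin ensembles at different field amplitudes in one resonator, a geometry like that of Ref. [16], could test Eqs. (5) and (6).

The distinction between parts (b) and (c) is necessary. For $\nu<1<\nu r^2$ the initial state is frozen for an exponentially long time. Yet it has $N_1$ excitations, and no steady state has more than $N_2$ (Appendix F).

Some questions remain open. We have not decided whether the eventual steady state is inverted in the region $r>1$, $r^{-2}\le\nu\le r^{-1}$. At $T>0$ we prove a plateau and make no claim about the steady state. Detuning and local dephasing lie outside Eq. (1), and we have not optimized the error bounds.

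## Appendix

An *average* is an operator $O=N^{-1}\sum_io_i$, where $o_i$ is Hermitian, acts on spin $i$, and has norm at most one. We write $\bar O$ for its expectation in the product state with Bloch vectors $\mathbf n_i$. "Almost always" means outside a set of records of probability $O(N^{-10})$.

*A. Concentration.*—

**Lemma 2.** Let $\ell^2\le H\le N$ and $\varepsilon=(H\ell^3/N)^{1/2}$. There is a stopping time $\tau_H$, almost always larger than $H$, with the following property. Up to $\tau_H$, each average lies within $C\varepsilon$ of $\bar O$, except with probability $O(N^{-10})$ in $\rho_c$.

*Proof.* For a set $S$ of spins put $q_S=\prod_{i\in S}q_i$. Let $a_m$ be the supremum of $\mathbb E\langle q_S\rangle$ over $|S|=m$ and over stopping times bounded by $H$. Set $a_0=1$ and $a_{-1}=0$. Leibniz's rule gives

$$\delta_a^2q_S=\sum_{i}(\delta_a^2q_i)\,q_{S\setminus i}+\sum_{i\ne j}(\delta_aq_i)(\delta_aq_j)\,q_{S\setminus\{i,j\}} .$$

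Since $q_i^2=q_i$, we have $\delta_aq_i=b_i+b_i^\dagger$ with $b_i=(\delta_aq_i)q_i$. By Cauchy–Schwarz, the terms $b_ib_j$ and their adjoints have mean modulus at most $\sqrt{a_ma_{m-2}}$. All other terms have mean modulus at most $a_{m-1}$. For $m\le p=\lceil\ell\rceil$, Lemma 1 therefore gives

$$a_m\le\tfrac\alpha2\big(a_{m-1}+\sqrt{a_ma_{m-2}}\big),\qquad \alpha=Cp^2H/N .$$

By induction, $a_m\le\alpha^m$.

Let $\mathcal N=\sum_iq_i$ and $\Lambda=H\ell^3$. Let $\tau_H$ be the first time at which the probability of $\mathcal N\ge\Lambda$ in $\rho_c$ reaches $N^{-10}$. Summing over $|S|=p$ at the time $\min(\tau_H,H)$ gives

$$N^{-10}\Pr(\tau_H\le H)\le\Big(\frac{N\alpha}{\Lambda-p}\Big)^p\le\Big(\frac C\ell\Big)^p .$$

The right side is smaller than any power of $N$.

Now write $N(O-\bar O)=\sum_i(e_i+e_i^\dagger+v_iq_i)$, with $e_i=(1-q_i)o_iq_i$ and $|v_i|\le2$. On unit vectors with $\mathcal N\le n$, Cauchy–Schwarz bounds $\sum e_i$ by $\sqrt{Nn}$. Its commutator with its adjoint has norm at most $N$. Hence $O-\bar O$ is bounded by $4\sqrt{(n+1)/N}$ on these vectors, and it raises $\mathcal N$ by at most one.

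It follows that $(O-\bar O)^p$ has norm at most $(C\varepsilon)^p$ on $\mathcal N<\Lambda$. Markov's inequality, with a larger $C$, completes the proof. ∎

*B. The burst.*—Take $H=\ell^2$, so that $\varepsilon\ell^2\le\eta$. Let $\mathbf m_i$ be the accumulated noise and Itô correction in the equation for $\mathbf n_i$. Its quadratic variation and its drift are $O(\ell^2/N)$. By the exponential martingale inequality and a union bound, almost always $|\mathbf m_i|<\varepsilon$ for all $i$ and all $\tau\le\ell^2$. We stop the process if this fails or if $\tau_H$ is reached.

Let $w_i$ be the $x+iy$ component of $\mathbf n_i-\mathbf m_i$, and let $z_i$ be its $z$ component. Put

$$h=\frac1N\sum_i g_iw_i,\qquad k=\frac1N\sum_i g_i^2z_i .$$

Lemma 2 gives $\langle X_1+iX_2\rangle=h+O(\varepsilon)$. We obtain the ordinary differential equations

$$\dot w_i=g_iz_ih+O(\varepsilon),\qquad \dot z_i=-g_i\,\mathrm{Re}(\bar hw_i)+O(\varepsilon),\qquad \dot h=kh+O(\varepsilon). \tag{11}$$

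*Escape.* Assume (U) and set $\lambda=F'(0)\ge\kappa$. Let $\tau_a$ be the first time at which $|h|=\ell^3/\sqrt N$. Before then, each $\mathbf n_i$ has moved by $O(\eta)$. With $\hat x=\sqrt NX_1$, Lemma 2 gives

$$\langle\hat x^2\rangle\le C\ell^6,\qquad \langle(\hat k-\lambda)^2\rangle\le C\eta^2 .$$

For $U_\xi=e^{i\xi\hat x}$ with $\xi>0$, we have $\delta_2U_\xi=0$ and

$$\delta_1U_\xi=i\xi\sqrt N\,\hat k_\xi U_\xi,\qquad \hat k_\xi=\int_0^1U_{s\xi}\,\hat k\,U_{s\xi}^\dagger\,ds .$$

The operator $\hat k_\xi$ is an average, so $\|\delta_1\hat k_\xi\|\le1$. Both $\hat k_\xi-\hat k$ and $[\hat k,U_\xi]$ have norm $O(\xi/\sqrt N)$. Equation (7) and Cauchy–Schwarz then give

$$\langle\mathcal GU_\xi\rangle=\big[\lambda\xi\partial_\xi-(2\bar n+1)\lambda^2\xi^2\big]\langle U_\xi\rangle+O\big((\xi+\xi^3)\ell^3\eta\big).$$

Define

$$\Phi=\int_{\ell^{-4}}^\infty e^{-(\bar n+1/2)\lambda\xi^2}\cos(\xi\hat x)\,\frac{d\xi}\xi,\qquad \|\Phi\|\le C\ln\ell .$$

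In $\langle\mathcal G\Phi\rangle$ the leading terms form a total derivative in $\xi$. Thus

$$\langle\mathcal G\Phi\rangle=-\lambda\langle\cos(\ell^{-4}\hat x)\rangle+o(1)\le-\lambda/2 .$$

By optional stopping, the expected remaining time until escape or stopping is at most $C\ln\ell$, whatever the past. Each successive interval of length $2C\ln\ell$ is therefore survived with probability at most $1/2$. So almost always $\tau_a\le\ell^2/4$.

*Growth.* The rest of the argument is deterministic. Let $\tau_b$ be the time at which $\int_0^\tau|h|$ reaches $\kappa/8$. Until then $k\ge\kappa/2$, by Eq. (11). Since $|h(\tau_a)|\gg\varepsilon$, the field grows exponentially after $\tau_a$, and $\tau_b\le\tau_a+O(\ell)$.

Rotate the axes so that $h(\tau_b)>0$. Integrating the last equation of (11) backwards gives

$$h(\tau)=h(\tau_b)\,e^{-\int_\tau^{\tau_b}k}+O(\varepsilon).$$

Thus $\mathrm{Im}\,h=O(\varepsilon)$ on $[0,\tau_b]$, and $\theta=\int_0^\tau\mathrm{Re}\,h$ satisfies $\theta(\tau_b)=\kappa/8+O(\eta)$.

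As long as $\mathrm{Im}\,h=O(\varepsilon)$, Eq. (11) describes rotations about one fixed axis with forcing $O(\varepsilon)$. Rotations do not amplify errors, so

$$(w_i,z_i)=s_i(\sin g_i\theta,\cos g_i\theta)+O(\eta),\qquad \dot\theta=F(\theta)+O(\eta),\qquad k=F'(\theta)+O(\eta). \tag{12}$$

Since $|k|\le2$, the bound on $\mathrm{Im}\,h$ persists for any bounded time after $\tau_b$. By (U), a bounded time suffices to bring $\theta$ to $\Theta-\kappa/4$.

*Arrival.* On $|\theta-\Theta|\le\kappa/2$ we have $F'\le-\kappa/2$. While $k\le-\kappa/4$, the imaginary part of $h$ is damped and stays $O(\varepsilon)$, so Eq. (12) holds. Equation (12) in turn keeps $\theta$ in this interval and gives $k\le-\kappa/3$. By continuity neither condition can fail, and $\theta$ converges exponentially to $\Theta+O(\eta)$. In case (S) this last step applies from $\tau=0$.

We conclude that, almost always and up to a common rotation about $z$,

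$$\mathbf n_i=s_i(\sin g_i\Theta,\,0,\,\cos g_i\Theta)+O(\eta)\qquad(\ell^2/2\le\tau\le\ell^2). \tag{13}$$

Since $|\langle\sigma_i^z\rangle-n_i^z|\le2\langle q_i\rangle^{1/2}$, Eqs. (10) and (13) prove Eq. (3) at $\tau=\ell^2$.

*C. Proof of (a).*—Let $k_*=F'(\Theta)$, let $\Pi$ project onto $K>-\kappa N/2$, and set

$$I=L^\dagger L/N^2=(X_1^2+X_2^2)/4+O(1/N).$$

Directly from Eq. (1), $\mathcal GI=2L^\dagger KL/N^3+O(\bar n/N)$. We have $K\le-\kappa N/2+2N\Pi$. Because $L$ never raises $K$, we also have $L^\dagger\Pi L\le N^2\Pi$. Hence

$$\mathcal GI\le-\kappa I+4\Pi+C\bar n/N. \tag{14}$$

Fix a target time $\tau\le N/\ell^4$ and put $\Delta=\eta^2+\tau/N$. By Eq. (13) and Lemma 2, both $\mathbb E\langle I\rangle$ and $\mathbb E\langle(\hat k-k_*)^2\rangle$ are $O(\eta^2)$ at time $\ell^2$.

Now apply Lemma 2 with $H=N/\ell^4$, for which $\varepsilon\to0$. Discard the records that are already exceptional at time $\ell^2$. Let $\tau_s$ be the earliest of three times: $\tau$, $\tau_H$, and the first time after $\ell^2$ at which $|\langle\hat k\rangle-k_*|=\kappa/4$. On $[\ell^2,\tau_s]$ we have $\langle\Pi\rangle=O(N^{-10})$, so Eq. (14) gives

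$$\mathbb E\langle I\rangle_{\tau_s}+\kappa\,\mathbb E\int_{\ell^2}^{\tau_s}\langle I\rangle\,d\tau'\le C\Delta. \tag{15}$$

Consider polynomials of bounded degree in averages, at most linear in the operators of one chosen spin. Reordering their factors costs $O(1/N)$ in norm. To this accuracy, $\mathcal G$ acts as the derivation $D=\sum_aX_a\delta_a$, with $DX_a=\hat kX_a$.

For $A=1$ or $A=\sigma_i^z$, let $Z_A$ be the Hermitian part of

$$\hat k^2A-\hat k\,DA-2A\,D\hat k .$$

The terms linear in $X_a$ cancel in $DZ_A$, leaving only terms with two such factors. Therefore $|\langle\mathcal GZ_A\rangle|\le C(\langle I\rangle+1/N)$, and the same bound holds for $(Z_1-k_*^2)^2$. By Eq. (15), the means of these operators change by $O(\Delta)$ between $\ell^2$ and $\tau_s$.

The operator $Z_1$ differs from $\hat k^2$ by terms linear in $X_a$, and $\hat k\le-\kappa/2$ outside the range of $\Pi$. It follows that $\mathbb E\langle(\hat k-k_*)^2\rangle_{\tau_s}\le C\Delta$, and so $\Pr(\tau_s<\tau)\le C\Delta$.

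At both ends of the interval, $\mathbb E\langle Z_A\rangle=k_*^2\,\mathbb E\langle A\rangle+O(\sqrt\Delta)$. The polarization thus changes by $O(\sqrt\Delta)$ between $\ell^2$ and $\tau$, which proves (a). ∎

*D. Proof of (b).*—Set $\bar n=0$. By Eq. (13) and Lemma 2, $\mathrm{Tr}\,\rho\Pi=O(N^{-10})$ on $[\ell^2/2,\ell^2]$. Equation (14) then gives, for $\rho_1=\rho(\ell^2)$,

$$\mathrm{Tr}\,\rho_1L^\dagger L=O(N^{-8}). \tag{16}$$

Put $\psi=(1-\Pi)\rho_1^{1/2}$. In Hilbert–Schmidt norm, $\|\psi-\rho_1^{1/2}\|_2$ and $\|L\psi\|_2$ are $O(N^{-4})$. We correct $\psi$ to an almost dark state by a weighted estimate in the manner of Hörmander [17].

For a small constant $\mu>0$, define

$$\omega=\exp\big[\mu N(\hat k+\kappa/2)_+^2\big]\ge1,\qquad \tilde L=\omega L\omega^{-1}=\sum_ig_i\sigma_i^-f_i(K),$$

where $f_i(K)=\omega(K-2g_i^2)/\omega(K)$. These functions satisfy $f_i=1+O(\mu)$ and $f_i'=O(\mu/N)$. In $[\tilde L^\dagger,\tilde L]$, each term with $i\ne j$ is therefore $O(\mu/N)$, and each term with $i=j$ is $g_i^2\sigma_i^z+O(\mu)$.

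For small $\mu$ this gives $\tilde L\tilde L^\dagger\ge-K-\kappa N/8$. If $\Pi'$ projects onto $K>-\kappa N/4$, then

$$B=\tilde L\tilde L^\dagger+2N\Pi'\ge\kappa N/8 .$$

Set $\chi=\omega^{-1}\tilde L^\dagger B^{-1}L\psi$. Then $\|\chi\|_2^2\le8\|L\psi\|_2^2/(\kappa N)$. The range of $L\psi$ lies where $\omega=1$, so

$$L(\psi-\chi)=2N\,\omega^{-1}\Pi'B^{-1}L\psi,\qquad \|\omega^{-1}\Pi'\|\le e^{-\mu\kappa^2N/16}.$$

The operator $\rho'=(\psi-\chi)(\psi-\chi)^\dagger$ is within $O(N^{-4})$ of $\rho_1$ in trace norm. Its time derivative under Eq. (1) has trace norm $O(N^{-4}e^{-cN})$. Since the evolution is a trace-norm contraction,

$$\|\rho(\tau)-\rho_1\|_1\le CN^{-4}\big(1+\tau e^{-cN}\big).\qquad ∎$$

*E. Proof of (c).*—By Eq. (13) and Lemma 2, the excitation number $n$ in $\rho_1$ satisfies $|n-n_*|\le C\eta N$, except with probability $O(N^{-10})$. It suffices to show that $LL^\dagger\ge cN$ on the sectors $|n-n_*|\le c'N$.

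To see this, note that the nonzero eigenvalues of $L^\dagger L$ in sector $n$ are eigenvalues of $LL^\dagger$ in sector $n-1$. With this gap, Eq. (16) puts $\rho_1$ within $O(N^{-4})$ of a state supported on $\ker L$. Such a state is exactly stationary, and contraction gives (c).

In case (i), $LL^\dagger\ge-K\ge\kappa N-2|n-n_*|$, which is the required bound.

In case (ii), use the basis $m=(m_1,m_2)$ of the two collective spins, and define

$$\alpha_a^\pm=g_a^2\big[j_a(j_a+1)-m_a(m_a\pm1)\big],\qquad Q=g_1^2(j_1^2-m_1^2)-g_2^2(j_2^2-m_2^2).$$

The diagonal of $LL^\dagger$ is $\alpha_1^++\alpha_2^+=\alpha_1^-+\alpha_2^--K$. Its only other entries join $m$ to $m'=(m_1-1,m_2+1)$ and equal $[\alpha_1^-(m)\alpha_2^-(m')]^{1/2}$. For amplitudes $u_m$, we bound each cross term by

$$2[\alpha_1^-(m)\alpha_2^-(m')]^{1/2}|u_mu_{m'}|\le t_m\alpha_1^-(m)|u_m|^2+t_m^{-1}\alpha_2^-(m')|u_{m'}|^2 .$$

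Choose $t_m=1-\vartheta Q(m)/N^3$ with a constant $\vartheta>0$. Since $\alpha_1^--\alpha_2^-=Q+O(N)$ and $Q(m')=Q(m)+O(N)$, we obtain

$$LL^\dagger\ge-K+\vartheta Q^2/N^3-C_\vartheta. \tag{17}$$

Write $p_a=m_a/j_a$ and pass to the limit $N_2/N_1\to\nu$. Suppose that $Q=0$ and $K\ge0$, that is,

$$1-p_1^2=\nu^2r^2(1-p_2^2),\qquad p_1+\nu r^2p_2\ge0 .$$

Since $\nu r^2<1$, the second relation gives $1+p_1>\nu r^2(1-p_2)\ge0$. The first then gives $1-p_1\le\nu(1+p_2)$. So such a point has at least as many excitations as the initial state.

But $n_*$ lies below the initial number by $\frac N2\int_0^\Theta F\ge cN$. On the sectors of interest, therefore, $Q=0$ implies $K<0$. By compactness, for a large fixed $\vartheta$ the right side of Eq. (17) is at least $cN$ there. ∎

*F. Dark states of two domains.*—At $T=0$ the mean excitation number decreases at rate $2\gamma\,\mathrm{Tr}\rho L^\dagger L$. This rate is integrable and has a bounded derivative, so it tends to zero. By contraction, $\rho$ converges to a state on $\ker L$. That state commutes with the excitation number, as the initial state does.

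The operator $L$ is diagonally similar to $J_1^-+J_2^-$. There is therefore one dark state for each $n\le\min(N_1,N_2)$, and none for larger $n$. Let $\pi_m$ be its probability of having $m$ excitations in the second domain. The dark-state condition gives

$$\frac{\pi_{m+1}}{\pi_m}=\frac{(n-m)(N_1-n+m+1)}{r^2(m+1)(N_2-m)}\qquad(0\le m<n).$$

This ratio is nonincreasing in $m$. At $m=\lfloor(1-\delta)N_2/2\rfloor$, if $m<n$, it is at most $(1+o(1))/[\nu^2r^2(1-\delta^2)]$.

When $\nu r>1$, this bound is below one for some $\delta>0$. The probabilities then decay geometrically beyond that value of $m$, uniformly in $n$. Hence $\limsup P_2\le-\delta<0$, which completes the proof of the Corollary. ∎
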